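\documentclass{article}

\usepackage[numbers]{natbib}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pm}{\mathcal{P}_\mu}
\newcommand{\Pn}{\widehat{\mathcal{P}}_\mu}
\newcommand{\Var}{\mathrm{Var}_\mu}
\newcommand{\Varn}{\widehat{\mathrm{Var}}_n}
\newcommand{\En}{\mathcal{E}_\mu}
\newcommand{\Enn}{\widehat{\mathcal{E}}_n}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{ass}{Ass.}
\newcommand{\asms}{\textbf{(Ass.~\ref{asm:density}--\ref{asm:bounded})}}

\title{Statistical Estimation of the Poincaré Constant:\\ an Elementary Proof of Consistency}
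\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Poincaré constant of a probability measure sets the time scale on which Langevin dynamics reaches equilibrium. Pillaud-Vivien, Bach, Lelièvre, Rudi and Stoltz estimate it from $n$ independent samples by a regularized Rayleigh quotient in a reproducing kernel Hilbert space. Their main theorem states that, under a compactness assumption, the estimator converges almost surely whenever the regularization satisfies $\lambda_n\to0$ and $\lambda_n\sqrt n\to\infty$. We give a self-contained proof of about one page. It uses no operator concentration inequality, no operator inverse and no spectral theory, and it shows that the compactness assumption is unnecessary. The key observation is that the Poincaré inequality itself gives a negative drift to the random sum that has to be controlled. As a by-product, the estimator converges at rate $n^{-1/2}$ when the kernel space contains an extremal function.
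\end{abstract}

\section{Introduction}

Many sampling algorithms simulate a diffusion whose invariant law is the target measure $\mu$. For the overdamped Langevin diffusion, the relaxation time in $L^2(\mu)$ is the Poincaré constant $\Pm$ \citep{bakry2014}. This constant therefore measures how hard $\mu$ is to sample, but it is seldom known in closed form. Pillaud-Vivien, Bach, Lelièvre, Rudi and Stoltz \citep{pillaud2020} introduced a kernel estimator of $\Pm$ and used it to learn reaction coordinates. Its almost sure consistency is their main result \citep[Theorem~2]{pillaud2020}.

Their proof compares the estimator with a regularized population quantity. The statistical error is handled by Bernstein inequalities for random vectors and for random operators in infinite dimension, through three concentration lemmas and a perturbation bound for inverse square roots. The bias is handled by finite-rank approximation of a compact operator. Pillaud-Vivien and Bach \citep{pillaud2023} later used the same decomposition to estimate the whole spectrum of the generator, and operator concentration also underlies the related work \citep{cabannes2021} on semi-supervised learning. We know of no published proof of the theorem along different lines.

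Our argument borrows a device from online learning. Rakhlin and Sridharan \citep[Section~1]{rakhlin2017} observed that Zinkevich's regret bound for projected gradient steps \citep{zinkevich2003} reduces tail bounds for sums of vectors to tail bounds for real martingales; see also \citep{cutkosky2019,lugosi2023}. We run their argument on the convex hull of rank-one operators, a relaxation familiar from online principal component analysis \citep{warmuth2008}. In place of the Azuma--Hoeffding inequality, we use the fact that a bounded variable whose second moment is controlled by its negative mean has an exponential moment at most one. In learning theory this is the passage from the Bernstein condition to the central condition \citep{vanerven2015}, which was combined with regret bounds in \citep{koolen2016}. Both devices take a few lines and are proved below. What we add is the reduction of the consistency theorem to them.

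Section~\ref{sec:PI} fixes the notation for Poincaré inequalities. Section~\ref{sec:estimation} defines the estimator, states the theorem and deduces it from two one-sided bounds, which are proved in the Appendix.

\paragraph{Contributions.}
\begin{itemize}
\item We prove the consistency theorem of \citep{pillaud2020} for its entire range of regularization sequences. The only probabilistic results used are the scalar strong law of large numbers, Markov's inequality and the Borel--Cantelli lemma.
\item The proof needs no compactness assumption and covers the case $\Pm=+\infty$. When the kernel space contains an extremal function, it improves the rate $n^{-1/4}$ obtained in \citep{pillaud2020} to $n^{-1/2}$.
\end{itemize}

\section{Poincaré Inequalities}
\label{sec:PI}

Let $\mu$ be a probability measure with a density on $\R^d$. We write
\[
\Var(f)=\int\Big(f-\int f\,d\mu\Big)^2d\mu,\qquad \En(f)=\int\|\nabla f\|^2d\mu .
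\]
The space $H^1(\mu)$ consists of the functions of $L^2(\mu)$ with gradient in $L^2(\mu)$, and its squared norm is $\int f^2d\mu+\En(f)$. Both $\Var$ and $\En$ are continuous for this norm.

\begin{defi}[Poincaré constant]
We denote by $\Pm$ the least constant such that
\begin{equation}
\label{eq:PI}
\Var(f)\leqslant\Pm\,\En(f)\qquad\text{for all }f\in H^1(\mu),
\end{equation}
and we set $\Pm=+\infty$ if there is none.
\end{defi}

Since $\mu$ is not a point mass, $\Pm>0$.

\section{Statistical Estimation of the Poincaré Constant}
\label{sec:estimation}

Throughout, $x_1,x_2,\dots$ are independent samples from $\mu$.

\subsection{The estimator in a reproducing kernel Hilbert space}

\paragraph{Assumptions.} Let $\h$ be the reproducing kernel Hilbert space of a kernel $K$ on $\R^d$. Write $K_x=K(x,\cdot)$, and let $\partial_jK_x$ be its derivative in the $j$-th coordinate of $x$. The three assumptions are those of \citep{pillaud2020}.

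\begin{ass}\label{asm:density}
$\h$ is a dense subspace of $H^1(\mu)$.
\end{ass}

\begin{ass}\label{asm:regularity}
$K$ is symmetric, positive semi-definite and of class $C^2$ on $\R^d\times\R^d$.
\end{ass}

\begin{ass}\label{asm:bounded}
For every $x\in\R^d$, $\|K_x\|_\h^2\leqslant\mathcal K$ and $\sum_{j=1}^d\|\partial_jK_x\|_\h^2\leqslant\mathcal K_d$.
\end{ass}

The setting rests on the following standard consequences of \textbf{(Ass.~\ref{asm:regularity})}; see \citep{zhou2008} and \citep[Section~4.3]{steinwart2008}. The space $\h$ is separable, the maps $x\mapsto K_x$ and $x\mapsto\partial_jK_x$ are continuous from $\R^d$ to $\h$, and
\begin{equation}
\label{eq:reproducing}
f(x)=\langle f,K_x\rangle_\h,\qquad\partial_jf(x)=\langle f,\partial_jK_x\rangle_\h\qquad\text{for all }f\in\h,\ x\in\R^d.
\end{equation}
By \textbf{(Ass.~\ref{asm:bounded})}, each $f\in\h$ is thus bounded and has a bounded gradient.

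\paragraph{A variational point of view.} The empirical variance and energy are
\[
\Varn(f)=\frac1n\sum_{i=1}^nf(x_i)^2-\Big(\frac1n\sum_{i=1}^nf(x_i)\Big)^2,\qquad
\Enn(f)=\frac1n\sum_{i=1}^n\|\nabla f(x_i)\|^2 .
\]

\begin{defi}[The estimator of \citep{pillaud2020}]
For $\lambda>0$,
\begin{equation}
\label{eq:estimator}
\Pn^{n,\lambda}=\sup_{f\in\h\setminus\{0\}}\frac{\Varn(f)}{\Enn(f)+\lambda\|f\|_\h^2}.
\end{equation}
\end{defi}

The quotient is continuous in $f$ and $\h$ is separable, so the supremum is measurable.

\begin{rmk}[Operator notation]
In \citep{pillaud2020}, the forms $\Var,\En,\Varn,\Enn$ are represented by operators $C,\Delta,\widehat C,\widehat\Delta$ on $\h$, and \eqref{eq:estimator} reads $\|(\widehat\Delta+\lambda I)^{-1/2}\widehat C(\widehat\Delta+\lambda I)^{-1/2}\|$. The supremum there omits $\mathrm{Ker}\,\Delta$. By continuity, omitting this proper closed subspace has no effect. When $\Pm<\infty$, one may also restrict the supremum to $(\mathrm{Ker}\,\Delta)^\perp$. Indeed, elements of $\mathrm{Ker}\,\Delta$ are then constant with zero gradient on the support of $\mu$, which almost surely contains all the samples.
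\end{rmk}

\subsection{Statistical consistency of the estimator}

\begin{thm}[Statistical consistency]
\label{thm:consistency}
Under \asms, let $\lambda_n>0$ satisfy $\lambda_n\to0$ and $\lambda_n\sqrt n\to+\infty$. Then, whether $\Pm$ is finite or not,
\[
\Pn^{n,\lambda_n}\xrightarrow{n\to\infty}\Pm\qquad\text{almost surely.}
\]
\end{thm}

This is \citep[Theorem~2]{pillaud2020} without the hypothesis that $\Delta^{-1/2}C\Delta^{-1/2}$ is compact. We compare the estimator directly with a fixed level on either side of $\Pm$. For a level below $\Pm$, a single test function suffices.

\begin{prop}[Lower bound]
\label{prop:lower}
Under \asms, let $0<s<\Pm$ and let $\lambda_n>0$ tend to $0$. Almost surely, $\Pn^{n,\lambda_n}>s$ for all large $n$.
\end{prop}

For a level $t$ above $\Pm$, we bound the single difference $\Varn(f)-t\,\Enn(f)$ uniformly over the unit ball of $\h$. It is dominated by an average of independent terms. By \eqref{eq:PI}, their mean is at most $-(t-\Pm)\En(f)$. By \eqref{eq:PI} again, their second moment is at most a constant times $\En(f)$. The drift therefore absorbs the fluctuations, which leads to the next bound.

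\begin{prop}[Upper bound]
\label{prop:upper}
Under \asms, let $\Pm<t<\infty$ and set
\[
c=4\mathcal K+t\,\mathcal K_d,\qquad\theta=\frac{t-\Pm}{t+\Pm}\in(0,1).
\]
For all $n\geqslant1$ and $\lambda>0$,
\begin{equation}
\label{eq:upper}
\P\big(\Pn^{n,\lambda}>t\big)\leqslant\exp\Big[-\theta\Big(\frac{t\lambda n}{c}-\sqrt n\Big)\Big].
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Proposition~\ref{prop:lower}, applied to all rational $s\in(0,\Pm)$, gives $\liminf_n\Pn^{n,\lambda_n}\geqslant\Pm$ almost surely. This settles the case $\Pm=\infty$. Otherwise, fix a rational $t>\Pm$. Since $\lambda_n\sqrt n\to\infty$, the bound \eqref{eq:upper} is at most $\mathrm e^{-\theta\sqrt n}$ for large $n$, and is therefore summable. By the Borel--Cantelli lemma, $\limsup_n\Pn^{n,\lambda_n}\leqslant t$ almost surely. It remains to let $t$ decrease to $\Pm$.
\end{proof}

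\begin{rmk}[The full range of $\lambda_n$]
The theorem allows $\lambda_n=n^{-1/2}(\log\log n)^{1/4}$. For this sequence, the plain perturbation bound in terms of $(\|\widehat C-C\|+\|\widehat\Delta-\Delta\|)/\lambda_n$ gives convergence in probability only: by the law of the iterated logarithm, this quantity is almost surely unbounded. A direct application of the Borel--Cantelli lemma to \citep[Proposition~2]{pillaud2020} does not cover it either, because the term $\log(2/\delta_n)/(\lambda_n\sqrt n)$ appearing there cannot tend to zero with summable failure probabilities $\delta_n$. The bound \eqref{eq:upper} has no such logarithmic loss.
\end{rmk}

If equality in \eqref{eq:PI} is attained in $\h$, the analysis of \citep{pillaud2020} balances a bias of order $\lambda$ against a statistical error of order $1/(\lambda\sqrt n)$, which yields the rate $n^{-1/4}$. Proposition~\ref{prop:upper} gives a faster one.

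\begin{cor}[Rate of convergence]
\label{cor:rate}
Under \asms, suppose that $\Pm<\infty$ and that $\Var(f_*)=\Pm\,\En(f_*)>0$ for some $f_*\in\h$. Take $\lambda_n=\gamma/\sqrt n$ with a fixed $\gamma\geqslant8\mathcal K/\Pm+2\mathcal K_d$. Then $\sqrt n\,(\Pn^{n,\lambda_n}-\Pm)$ is bounded in probability.
\end{cor}

\section{Conclusion and Perspectives}

Consistency of the kernel estimator does not require the covariance and energy operators to be estimated separately. One test function bounds the estimator from below, and one sum with negative drift bounds it from above. The argument concerns the Poincaré constant alone, and does not give the operator-norm convergence that \citep{pillaud2023} uses to recover eigenfunctions. It also stops at $\lambda_n$ of order $n^{-1/2}$. The much smaller choice $\lambda_n\propto1/n$, made in the experiments of \citep{pillaud2020}, would call for a different argument.

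\clearpage
\appendix

\noindent\textbf{\huge Appendix}

\bigskip

Section~\ref{sec:proofs} proves the two propositions, using one lemma that is proved in Section~\ref{sec:technical}. This completes the proof of Theorem~\ref{thm:consistency}. Section~\ref{sec:rate} concerns Corollary~\ref{cor:rate} only.

\section{Proofs of Propositions~\ref{prop:lower} and~\ref{prop:upper}}
\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Since $s<\Pm$, the open set $\{f\in H^1(\mu):\Var(f)>s\,\En(f)\}$ is not empty. By \textbf{(Ass.~\ref{asm:density})}, it contains some $f\in\h$. For this $f$, the strong law of large numbers gives, almost surely,
\[
\Varn(f)-s\big(\Enn(f)+\lambda_n\|f\|_\h^2\big)\longrightarrow\Var(f)-s\,\En(f)>0 .
\]
Hence the quotient in \eqref{eq:estimator} eventually exceeds $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We work in the separable Hilbert space $\h\otimes\h$, whose inner product satisfies $\langle f\otimes f,g\otimes g\rangle=\langle f,g\rangle_\h^2$. Let $\D$ be the closed convex hull of $\{f\otimes f:\|f\|_\h\leqslant1\}$. It contains $0$ and lies in the unit ball. With $m=\int K_x\,d\mu(x)$, set
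\[
A_i=\frac1c\,(K_{x_i}-m)\otimes(K_{x_i}-m),\qquad
B_i=\frac1c\sum_{j=1}^d\partial_jK_{x_i}\otimes\partial_jK_{x_i},\qquad
Z_i=A_i-tB_i .
\]
By \textbf{(Ass.~\ref{asm:bounded})}, $\|Z_i\|\leqslant\|A_i\|+t\|B_i\|\leqslant(4\mathcal K+t\mathcal K_d)/c=1$. By \eqref{eq:reproducing},
\begin{equation}
\label{eq:lift}
\langle f\otimes f,A_i\rangle=\frac1c\Big(f(x_i)-\int f\,d\mu\Big)^2,\qquad
\langle f\otimes f,B_i\rangle=\frac1c\,\|\nabla f(x_i)\|^2 .
\end{equation}

\noindent\textbf{From the quotient to a sum.} If $\Pn^{n,\lambda}>t$, some $f$ with $\|f\|_\h=1$ satisfies $\Varn(f)-t\,\Enn(f)>t\lambda$. The empirical variance is at most the empirical mean square deviation from any constant, in particular from $\int f\,d\mu$. Taking $W=f\otimes f$ and using \eqref{eq:lift}, we obtain
\begin{equation}
\label{eq:event}
\sup_{W\in\D}\sum_{i=1}^n\langle W,Z_i\rangle>\frac{t\lambda n}{c}.
\end{equation}

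\noindent\textbf{Negative drift.} Fix $U\in\D$, and let $a=\langle U,A_i\rangle$ and $b=\langle U,B_i\rangle$. Then
\[
a\geqslant0,\qquad b\geqslant0,\qquad\E a\leqslant\Pm\,\E b .
\]
Indeed, for $U=f\otimes f$ these follow from \eqref{eq:lift} and the Poincaré inequality \eqref{eq:PI}. They extend to $\D$ because both sides of each are linear and continuous in $U$. The variable $z=\langle U,Z_i\rangle=a-tb$ thus satisfies $|z|\leqslant a+tb\leqslant1$, and so $z^2\leqslant a+tb$. As $\mathrm e^y\leqslant1+y+y^2$ for $|y|\leqslant1$, the choice of $\theta$ gives
\[
\E\,\mathrm e^{\theta z}\leqslant1+\theta\,\E(a-tb)+\theta^2\,\E(a+tb)
\leqslant1+\theta\big[(\Pm-t)+\theta(\Pm+t)\big]\E b=1 .
\]
Lemma~\ref{lemma:sup} below, with $r=t\lambda n/c$, now bounds the probability of \eqref{eq:event} by the right-hand side of \eqref{eq:upper}.
\end{proof}

\section{A technical inequality}
\label{sec:technical}

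The following lemma adapts the argument of \citep[Section~1]{rakhlin2017} to sums with negative drift. Inequality \eqref{eq:regret} in its proof is the regret bound of \citep{zinkevich2003}.

\begin{lemma}
\label{lemma:sup}
Let $Z_1,\dots,Z_n$ be independent random elements of the unit ball of a separable Hilbert space, and let $\D$ be a closed convex subset of this ball containing $0$. Suppose that $\theta>0$ satisfies $\E\,\mathrm e^{\theta\langle U,Z_i\rangle}\leqslant1$ for all $U\in\D$ and all $i$. Then, for every $r\in\R$,
\[
\P\Big(\sup_{W\in\D}\sum_{i=1}^n\langle W,Z_i\rangle>r\Big)\leqslant\mathrm e^{-\theta(r-\sqrt n)} .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest-point projection onto $\D$, which is $1$-Lipschitz and fixes $\D$ pointwise. Define $U_1=0$ and $U_{i+1}=\Pi(U_i+Z_i/\sqrt n)$. For every $W\in\D$,
\[
\|U_{i+1}-W\|^2\leqslant\Big\|U_i-W+\frac{Z_i}{\sqrt n}\Big\|^2
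\leqslant\|U_i-W\|^2+\frac2{\sqrt n}\langle U_i-W,Z_i\rangle+\frac1n .
\]
Summing over $i$ and using $\|U_1-W\|\leqslant1$ gives $0\leqslant2+\frac2{\sqrt n}\sum_{i=1}^n\langle U_i-W,Z_i\rangle$. Therefore
\begin{equation}
\label{eq:regret}
\sup_{W\in\D}\sum_{i=1}^n\langle W,Z_i\rangle\leqslant\sqrt n+M,\qquad\text{where }M=\sum_{i=1}^n\langle U_i,Z_i\rangle .
\end{equation}
Each $U_i$ lies in $\D$ and is a continuous function of $Z_1,\dots,Z_{i-1}$. By independence,
\[
\E\big[\mathrm e^{\theta\langle U_i,Z_i\rangle}\,\big|\,Z_1,\dots,Z_{i-1}\big]\leqslant1,
\]
and successive conditioning gives $\E\,\mathrm e^{\theta M}\leqslant1$. Markov's inequality yields $\P(M>r-\sqrt n)\leqslant\mathrm e^{-\theta(r-\sqrt n)}$, and the claim follows from \eqref{eq:regret}.
\end{proof}

\section{Calculation of the rate of convergence}
\label{sec:rate}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
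Let $u>0$ and $n\geqslant u^2$, and apply Proposition~\ref{prop:upper} with $t=\Pm(1+u/\sqrt n)$. We have $c/t=4\mathcal K/t+\mathcal K_d\leqslant\gamma/2$, so that $t\lambda_nn/c\geqslant2\sqrt n$. Moreover $\theta\sqrt n=u/(2+u/\sqrt n)\geqslant u/3$. Hence
\[
\P\Big(\sqrt n\,\big(\Pn^{n,\lambda_n}-\Pm\big)>u\,\Pm\Big)\leqslant\mathrm e^{-u/3}.
\]
In the other direction, $f_*$, $f_*^2$ and $\|\nabla f_*\|^2$ are bounded. By Chebyshev's inequality, their empirical means differ from their expectations by $O_{\P}(n^{-1/2})$. Since $\En(f_*)>0$,
\[
\Pn^{n,\lambda_n}\geqslant\frac{\Varn(f_*)}{\Enn(f_*)+\gamma n^{-1/2}\|f_*\|_\h^2}=\Pm+O_{\P}(n^{-1/2}).\qedhere
\]
\end{proof}

\end{document}
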